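\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\textnormal{(\roman*)}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\Alg}{\mathbb A}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\V}{\mathrm V}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\EAF}{\textup{\textsc{EqualityAF}}}
\newcommand{\EVol}{\textup{\textsc{EqualityVol}}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\title[Equality cases are undecidable]{Equality cases of the Alexandrov--Fenchel inequality are undecidable}
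\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan and Pak proved that equality in the Alexandrov--Fenchel inequality, for polytopes of unbounded dimension, is not in the polynomial hierarchy unless the hierarchy collapses. We give an unconditional obstruction in~$\rr^3$: no algorithm decides whether a semialgebraic family of convex bodies contains an equality case with real algebraic parameters. In every dimension, we determine the semialgebraic reference bodies whose equality cases are semialgebraic. We also prove that recognizing a single equality case in~$\rr^n$ is Turing equivalent to deciding equality of volumes of semialgebraic sets in~$\rr^{n-1}$. This problem is therefore decidable for $n=3$, and for unbounded~$n$ it is equivalent to the Kontsevich--Zagier problem on equality of periods.
\end{abstract}

\maketitle

\section{Introduction}

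\subsection{Foreword}
The classical equality conditions of convex geometry say that two bodies are homothetic, that a body is a cap body of a ball, or that two bodies share certain supporting planes. These are statements of \emph{elementary geometry}: they can be written with real variables, polynomial inequalities, quantifiers, and membership in the bodies. By Tarski's theorem, all questions about such conditions can be settled by an algorithm when the bodies are semialgebraic.

Chan and Pak \cite{CP} gave the first formal evidence that the Alexandrov--Fenchel inequality has no effective equality conditions. Their theorem rests on an unproved complexity assumption, and it needs the dimension to grow. In the other direction, Xiong and Zou \cite{XZ} have recently characterized the equality cases for all convex bodies. This leaves open how effective a description can be in a fixed dimension, starting with Minkowski's original problem in~$\rr^3$. We study this question for semialgebraic bodies, with no complexity assumptions.

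\subsection{Undecidability}
Let $K,L$ be convex bodies in $\rr^n$, and let $\cC=(C_1,\dots,C_{n-2})$ be a tuple of \emph{reference bodies}. The Alexandrov--Fenchel inequality states that
\begin{equation}\tag{AF}\label{AF}
\delta(K,L,\cC)\,:=\,\V(K,L,\cC)^2-\V(K,K,\cC)\,\V(L,L,\cC)\ \ge\ 0.
\end{equation}
For $n=3$ there is one reference body $M$, and \eqref{AF} is Minkowski's quadratic inequality.

Let $\Alg$ be the field of real algebraic numbers. A \emph{family} of convex bodies is a semialgebraic subset of $\rr^k\times\rr^n$ whose fibers $K_t$, $t\in\rr^k$, are convex bodies. It is a family \emph{over $\Alg$} if the defining polynomials have coefficients in~$\Alg$. The \emph{equality locus} of two families $K_t,L_t$ is
\[
\mathcal E\,:=\,\{t\in\rr^k:\ \delta(K_t,L_t,\cC)=0\}.
\]

\begin{thm}[Main theorem]\label{t:main}
Let $M\subset\rr^3$ be a convex body which is semialgebraic over~$\Alg$.
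\begin{enumerate}
\item Suppose that $M$ is two-dimensional and is not a polygon. Given $F\in\zz[y_1,\dots,y_m]$, one can construct families $K_t,L_t$ over $\Alg$, with $t\in\rr^{m+3}$ and with nonempty interiors, such that the projection of $\mathcal E\cap\Alg^{m+3}$ to the first $m$ coordinates is
\[
\{y\in\zz^m:\ F(y)=0\}.
\]
In particular, it is undecidable whether the equality locus of two given families contains an algebraic point.
\item For every other $M$, the equality locus of any two families over $\Alg$ is semialgebraic over~$\Alg$ and can be computed. In particular, the same question is decidable.
\end{enumerate}
\end{thm}

The choice of algebraic parameters matters. With integer parameters, almost any existence question is undecidable. With parameters in~$\Alg$, \emph{every} question of elementary geometry is decidable. So the undecidability in part~(i) comes from \eqref{AF} itself. By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, every recursively enumerable set of integers is the set of first coordinates of the algebraic equality cases in some pair of families.

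Here is the simplest instance of the mechanism. Let $B$ be the unit ball, and let $M=D$ be the unit disc in the $xy$-plane. For $s,w\ge0$, take
\begin{equation}\label{e:example}
K=B+\conv\bigl(D\cup\{(1,s,0)\}\bigr),\qquad L=B+D+[0,(w,0,0)].
\end{equation}
Then $\delta(K,L,D)=\frac49\,(s-\arctan s-w)^2$, see Remark~\ref{r:disc}. We show that one equation in several arctangents can force its algebraic solutions to be integers.

\subsection{Dichotomy}
To every tuple $\cC$ one attaches a finite list of \emph{critical measures}. They are the mixed area measures of certain subtuples of low dimension, see~\S\ref{ss:crit}. The list is empty if the reference bodies have nonempty interiors. For polytopes, every critical measure has finite support. In $\rr^3$ the list is nonempty only if $M$ is two-dimensional, and then it consists of the length measure of~$M$.

\begin{thm}[Dichotomy]\label{t:dich}
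Let $\cC$ be a tuple of $n-2$ semialgebraic convex bodies in $\rr^n$.
\begin{enumerate}
\item If all critical measures of $\cC$ have finite support, then every equality locus is semialgebraic. If, in addition, $\cC$ is defined over $\Alg$ and all atoms have algebraic masses, then for families over $\Alg$ the locus is semialgebraic over $\Alg$ and can be computed.
\item If some critical measure has infinite support, then some equality locus is not a countable union of semialgebraic sets.
\end{enumerate}
\end{thm}

The halting set of a Blum--Shub--Smale machine is a countable union of semialgebraic sets \cite[\S2.3]{BCSS}. So in case~(ii), even a machine with exact real arithmetic and unlimited time cannot recognize the equality cases.

The number of critical measures depends only on the linear spaces parallel to the reference bodies. Whenever it is positive, Theorem~\ref{t:main}(i) has a counterpart.

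\begin{thm}\label{t:pattern}
Let $U_1,\dots,U_{n-2}\subseteq\rr^n$ be subspaces defined over $\Alg$, such that tuples of bodies spanning them have at least one critical measure. Then the conclusion of Theorem~\ref{t:main}\textup{(i)} holds for some tuple spanning $U_1,\dots,U_{n-2}$ which consists of one ball and $n-3$ parallelepipeds.
\end{thm}

\subsection{Periods}
We now turn from families to single instances. Let $\EAF_n$ be the problem of deciding whether $\delta(K,L,\cC)=0$, for convex bodies in $\rr^n$ which are semialgebraic over~$\Alg$. Let $\EVol_m$ be the problem of deciding whether two bounded subsets of $\rr^m$, semialgebraic over $\Alg$ and not necessarily convex, have the same volume.

\begin{thm}\label{t:periods}
For every $n\ge3$, the problems $\EAF_n$ and $\EVol_{n-1}$ are Turing equivalent. The reductions are uniform in~$n$.
\end{thm}

The defect $\delta$ is a difference of volumes in $\rr^{2n}$. The theorem lowers this dimension to $n-1$, and shows that nothing else about the problem is easier than comparing arbitrary volumes.

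\begin{cor}\label{c:periods}
The problem $\EAF_3$ is decidable. For unbounded $n$, deciding equality in \eqref{AF} is Turing equivalent to deciding equality of periods, which is Problem~1 of Kontsevich and Zagier~\cite{KZ}.
\end{cor}

\subsection{Stability}
A \emph{Bonnesen type inequality} is a bound $\delta\ge\xi\ge0$ in which $\xi$ vanishes only in the equality cases. Call $\xi(K,L)$ \emph{elementary} if its graph is defined by a first order formula over the ordered field $\rr$, with predicates for $K$ and~$L$. Inradius, circumradius, width and Hausdorff distance up to homothety are all elementary. The following is an unconditional counterpart of \cite[Cor.~1.2]{CP}.

\begin{cor}\label{c:stab}
Let $\cC$ be as in Theorem~\ref{t:dich}\textup{(ii)}, for example a disc in $\rr^3$. Then \eqref{AF} has no Bonnesen type strengthening with elementary~$\xi$.
\end{cor}

\subsection*{Structure of the paper}
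Sections~\ref{s:def} and~\ref{s:back} contain the definitions and the results that we quote. In Section~\ref{s:road} we reduce all the theorems to six statements, which are proved in Sections~\ref{s:test}--\ref{s:vol}. Section~\ref{s:fin} discusses what the results do and do not say.

\section{Definitions and notation}\label{s:def}

\subsection{Mixed volumes}
A convex body is a nonempty compact convex set, and $h_K$ is its support function. We write $\rr_+=[0,\infty)$, and $\Sph(E)$ for the unit sphere of a subspace~$E$. Functions on a sphere are identified with their positively homogeneous extensions of degree one. Mixed area measures are defined by
\[
n\,\V(K,K_2,\dots,K_n)=\int h_K\,dS_{K_2,\dots,K_n}.
\]
They are nonnegative, multilinear, weakly continuous in the bodies, and \emph{centered}: linear functions have integral zero. Every $C^2$ function on the sphere is a difference of support functions. Put $\Gamma(\cC):=\supp S_{B,\cC}$. We use the following standard facts, see \cite[Ch.~5,~8]{Sch} and \cite[Lemma~2.4]{SvH23}.

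\begin{enumerate}[label=(V\arabic*)]
\item $\V(K_1,\dots,K_n)>0$ if and only if $\dim\sum_{i\in I}K_i\ge|I|$ for all $I$.
\item If $K_1,\dots,K_m$ lie in an $m$-dimensional subspace $E$, and $P$ is the orthogonal projection onto $E^\perp$, then
\[
\tbinom nm\,\V(K_1,\dots,K_n)=\V_E(K_1,\dots,K_m)\,\V_{E^\perp}(PK_{m+1},\dots,PK_n).
\]
\item $\supp S_{N,\cC}\subseteq\Gamma(\cC)$ for every convex body $N$.
\item Every finite centered nonnegative measure on $\Sph(E)$ whose support spans $E$ is the surface area measure of a convex body in~$E$.
\end{enumerate}

\subsection{Critical measures}\label{ss:crit}
This terminology follows \cite{SvH23,XZ}. Translate the reference bodies so that they contain the origin. For $I\subseteq\{1,\dots,n-2\}$, let $U_I$ be the span of the bodies $C_i$ with $i\in I$, and put $d(I):=\dim U_I-|I|$. The function $d$ is submodular.

If $d(I)<0$ for some $I$, then all three mixed volumes in \eqref{AF} vanish, and we say that $\cC$ has no critical measures. Otherwise there is a largest set $I_0$ with $d(I_0)=0$. Delete the bodies indexed by $I_0$, and project all other bodies onto $U_{I_0}^\perp$. By (V1) and (V2), this multiplies the three mixed volumes by the same positive constant. The new tuple is \emph{reduced}, meaning that $d(I)\ge1$ for all $I\ne\varnothing$.

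For a reduced tuple, a set $J$ with $d(J)=1$ is called \emph{critical}. By submodularity, the maximal critical sets $J_1,\dots,J_r$ are pairwise disjoint. Let $E_i:=U_{J_i}$, let $P_i$ be the orthogonal projection onto $E_i$, and let $\mu_i$ be the mixed area measure of the $\dim E_i-1$ bodies $(C_j)_{j\in J_i}$, computed in~$E_i$. Put $\Sigma_i:=\supp\mu_i$. We call $\mu_1,\dots,\mu_r$ the \emph{critical measures}, both of the reduced tuple and of the original one.

We record three properties. They hold for every critical set of a reduced tuple, maximal or not. First, (V1) gives $\int\max(\langle v,z\rangle,0)\,d\mu_i(z)>0$ for all $v\in E_i\setminus\{0\}$. So $\Sigma_i$ has a finite subset which positively spans~$E_i$. Second, for every convex body $N$ and every continuous $\vp$ on $\Sph(E_i)$,
\begin{equation}\label{e:proj}
\int\vp\circ P_i\ dS_{N,\cC}\ =\ p_i(N)\int\vp\,d\mu_i .
\end{equation}
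Here $p_i(N)$ is a positive constant times the mixed volume of the projections of $N$ and $(C_j)_{j\notin J_i}$ onto $E_i^\perp$. For support functions $\vp$ this is (V2), and the general case follows by density. We have $p_i(N)=0$ for $N\subset E_i$. We also have $p_i(B)>0$ by (V1), since $\dim U_{I\cup J_i}-\dim E_i\ge|I|$ for $I$ disjoint from~$J_i$. Third, taking $N=B$ and $\vp\ge0$ in \eqref{e:proj} shows that
\begin{equation}\label{e:dense}
\rr_+P_i\,\Gamma(\cC)\quad\text{is a dense subset of}\quad\rr_+\Sigma_i .
\end{equation}

\subsection{Semialgebraic sets}
We refer to \cite{BCR} for the following facts. A first order formula over $\rr$ defines a semialgebraic set. If its coefficients lie in $\Alg$, then this set is semialgebraic over $\Alg$, a description of it can be computed, and its algebraic points are dense in it. This applies to Minkowski sums, support functions, suprema, derivatives and closures. The fibers of a semialgebraic set have a bounded number of connected components. A semialgebraic function on an open set is analytic off a semialgebraic set of smaller dimension. If a semialgebraic function of $\eps$ tends to zero as $\eps\to0^+$, then it is $O(\eps^c)$ for some $c>0$.

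\section{Background}\label{s:back}

\subsection{Equality cases}
Schneider \cite{Sch85} conjectured that, for full-dimensional bodies, equality in \eqref{AF} means that $K$ and a homothetic copy of $L$ share their supporting hyperplanes in certain extreme directions. Ewald \cite{Ew} found further equality cases in lower dimensions. Shenfeld and van Handel solved the problem for Minkowski's quadratic inequality \cite{SvH22} and for polytopes \cite{SvH23}. We need the general result.

\begin{thm}[Xiong--Zou {\cite[Thm~1.1 and the paragraphs after it]{XZ}}]\label{t:XZ}
Let $\cC$ be reduced, and suppose that $\V(K,L,\cC)>0$ and $\delta(K,L,\cC)=0$. Then there are $a\in\rr$, $x\in\rr^n$, and continuous functions $\vp_i$ on $\Sph(E_i)$, such that
\begin{align}
h_K-a\,h_L&=\langle x,\cdot\rangle+\sum_{i=1}^r\vp_i\circ P_i\quad\text{on }\Gamma(\cC),\label{e:XZ1}\\
\int\vp_i\,d\mu_i&=0\quad\text{for }1\le i\le r.\label{e:XZ2}
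\end{align}
\end{thm}

For $n=2$ this is classical, and for $n=3$ it is \cite[Thms~2.2 and~2.3]{SvH22}. The converse is easy. By (V3) and \eqref{e:proj}, conditions \eqref{e:XZ1} and \eqref{e:XZ2} give $\V(K,N,\cC)=a\V(L,N,\cC)$ for all $N$, and so $\delta=0$.

Chan and Pak \cite[\S3.2]{CP} identified the normalization \eqref{e:XZ2} as the source of hardness for polytopes. They proved their theorem by making the defect a perfect square \cite[\S6]{CP}. Lemma~\ref{l:test} below uses the same device, together with the degenerate pairs of \cite{Ew,SvH23}. That areas of algebraic figures can be transcendental functions goes back to Newton. That volume is not first order definable is known, see \cite{BL}.

\subsection{Transcendence and periods}
We use three results.

\begin{thm}[Baker {\cite[Thm~2.1]{Bak}}]\label{t:Baker}
Let $\lambda_1,\dots,\lambda_k\in\mathbb C$ be linearly independent over $\qq$, with all $e^{\lambda_j}$ algebraic. Then $1,\lambda_1,\dots,\lambda_k$ are linearly independent over~$\overline\qq$.
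\end{thm}

\begin{thm}[Sert\"oz--Ouaknine--Worrell \cite{SOW}]\label{t:SOW}
Equality of two $1$-periods is decidable. These are the integrals of rational differentials on curves over $\overline\qq$, along paths with algebraic endpoints.
\end{thm}

\begin{thm}[Viu-Sos \cite{Viu}]\label{t:Viu}
Given a real period, one can compute two compact sets, semialgebraic over~$\Alg$, whose volumes differ by this period.
\end{thm}

\subsection{Triangulations}
In Section~\ref{s:vol} we use the following.

\begin{thm}[Paw{\l}ucki \cite{Paw}]\label{t:Paw}
Let $R$ be a real closed field, let $A\subset R^m$ be closed, bounded and semialgebraic, and let $p\ge1$. There are a finite simplicial complex $\mathcal T$ in $R^m$ and a semialgebraic homeomorphism $h:|\mathcal T|\to A$, such that $h$ extends to a semialgebraic $C^p$ map near $|\mathcal T|$ and is a $C^p$ embedding on each open simplex.
\end{thm}

\section{Proof roadmap}\label{s:road}

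\subsection{Constructing equality loci}
The first lemma turns any smooth integral condition into an equality locus.

\begin{lemma}[Test functions]\label{l:test}
Let $\mu$ be a critical measure of a semialgebraic tuple $\cC$, living on $\Sph(E)$. Let $\vp_t$, $t\in\rr^k$, be a semialgebraic family of $C^2$ functions on $\Sph(E)$. Then there are families $K_t,L_t$ with nonempty interiors whose equality locus is $\{t:\int\vp_t\,d\mu=0\}$. If the data are defined over $\Alg$, then so are $K_t,L_t$, and they can be computed.
\end{lemma}

\begin{lemma}[Arctangents]\label{l:arctan}
Let $\nu$ be a finite measure on $\rr$ which has, on some open interval, a positive analytic semialgebraic density~$\rho$. Then there are a semialgebraic $C^2$ function $\psi_*$ and a semialgebraic family of $C^2$ functions $\psi_s$, $s\in\rr$, with
\[
\int\psi_*\,d\nu=1\qquad\text{and}\qquad\int\psi_s\,d\nu=\arctan s .
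\]
If $\rho$ is defined over $\Alg$, then so are these functions.
\end{lemma}

\begin{lemma}[Integers]\label{l:int}
Given $F\in\zz[y_1,\dots,y_m]$, one can construct a function
\begin{equation}\label{e:form}
\Lambda(t)=f_0(t)+\sum_{k=1}^q f_k(t)\arctan g_k(t),\qquad f_k,g_k\in\Alg[t_1,\dots,t_{m+3}],
\end{equation}
whose zeros in $\Alg^{m+3}$ project onto $\{y\in\zz^m:F(y)=0\}$ under the first $m$ coordinates.
\end{lemma}

\subsection{Analyzing equality loci}
To use Theorem~\ref{t:XZ} we need to know $\Gamma(\cC)$. The next lemma suffices, and it does not rely on Schneider's conjectured description of this set \cite{Sch85}.

\begin{lemma}[Support lemma]\label{l:supp}
The support of a mixed area measure of semialgebraic convex bodies is semialgebraic. If the bodies are defined over $\Alg$, then so is the support, and it can be computed.
\end{lemma}

\begin{prop}\label{p:upper}
$\EAF_n$ is Turing reducible to $\EVol_{n-1}$, uniformly in~$n$.
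\end{prop}

\begin{lemma}[Smooth integrands]\label{l:smooth}
Let $m\ge2$, and let $A_1,A_2\subset\rr^m$ be bounded and semialgebraic over~$\Alg$. One can construct a $C^2$ function $\vp$ on $\Sph^{m-1}$, semialgebraic over $\Alg$, whose integral against the spherical Lebesgue measure is $\Vol A_1-\Vol A_2$.
\end{lemma}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{t:dich}]
(i) We may assume that $\cC$ is reduced. By (V1), the condition $\V(K_t,L_t,\cC)=0$ is first order in $t$, and it implies equality. Outside this set, equality is equivalent to the solvability of \eqref{e:XZ1} and \eqref{e:XZ2}. By \eqref{e:dense}, these conditions involve only the finitely many values $\vp_i(z)$, $z\in\Sigma_i$, and these values can be prescribed freely. Condition \eqref{e:XZ2} is then a linear equation whose coefficients are the masses of the atoms. By Lemma~\ref{l:supp}, condition \eqref{e:XZ1} is first order. So the locus is defined by a first order formula. Under the additional assumptions, its coefficients lie in~$\Alg$.

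(ii) Let $\mu$ be a critical measure with infinite support, living on $\Sph(E)$. Choose a unit vector $e\in E$ such that the image $\nu$ of $\mu$ under $u\mapsto\langle u,e\rangle$ has infinite support. By Lemma~\ref{l:supp}, the set $\supp\nu$ is semialgebraic, so it contains an interval.

Suppose that every equality locus is a countable union of semialgebraic sets. Let $\psi_s$ be a semialgebraic family of $C^2$ functions, and put $G(s):=\int\psi_s\,d\nu$. Apply Lemma~\ref{l:test} to
\[
\vp_{s,w}(u):=\psi_s(\langle u,e\rangle)-w/\nu(\rr).
\]
The equality locus is the graph of~$G$. Hence $G$ is analytic and semialgebraic near all but countably many points.

First take $\psi_s(x)=\max(x-s,0)^3$. Then $G^{(4)}=6\nu$ as distributions. Since $\supp\nu$ contains an interval, $\nu$ has a positive analytic semialgebraic density on a smaller interval. Now take $\psi_s$ from Lemma~\ref{l:arctan}. We find that $\arctan s$ is semialgebraic on an interval. This is false, since its analytic continuation has infinitely many branches.
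\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:pattern}]
Theorem~\ref{t:main}(ii) follows from Theorem~\ref{t:dich}(i). Indeed, either there is no critical measure, or $M$ is a polygon and the masses are its edge lengths.

For the other two statements, we first find a critical measure $\mu$, on $\Sph(E)$, of the following form:
\begin{itemize}
\item[$(*)$] $\mu$ is a finite sum of positive algebraic multiples of length measures of plane convex bodies in $E$. These bodies are semialgebraic over $\Alg$, and at least one of them is not a polygon or a segment.
\end{itemize}
In Theorem~\ref{t:main}(i), take the length measure of~$M$. In Theorem~\ref{t:pattern}, choose a maximal critical set $J$ of the reduced tuple and an index $j\in J$. Let $C_j$ be the unit ball of $U_j$, and let the other bodies be parallelepipeds over~$\Alg$. After the reduction, $C_j$ is an ellipsoid and the other bodies are sums of segments. Expand $\mu$ by multilinearity in these segments and apply (V2). Each nonzero term is an algebraic multiple of the length measure of the projection of $C_j$ onto a plane in $E$. By (V1), we have $\V_E\bigl(C_j,C_j,(C_i)_{i\in J\setminus\{j\}}\bigr)>0$. So one of these projections has positive area, and it is an ellipse. This proves~$(*)$.

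The support function $h$ of a semialgebraic plane body is analytic outside finitely many directions. Away from them, the length measure has the semialgebraic density $h+h''$, where the derivative is angular. This density vanishes identically only for polygons, segments and points. Choose an algebraic unit vector $e$ in the plane of the exceptional body in~$(*)$. Outside finitely many points, the image $\nu$ of $\mu$ under $u\mapsto\langle u,e\rangle$ has a density which is semialgebraic over $\Alg$ and not identically zero. So Lemma~\ref{l:arctan} applies.

Let $\Lambda$ be given by Lemma~\ref{l:int}, and put
\[
\vp_t(u):=f_0(t)\,\psi_*(\langle u,e\rangle)+\sum_{k=1}^q f_k(t)\,\psi_{g_k(t)}(\langle u,e\rangle).
\]
Then $\int\vp_t\,d\mu=\Lambda(t)$. By Lemma~\ref{l:test}, the zero set of $\Lambda$ is an equality locus. Undecidability follows from that of Hilbert's tenth problem~\cite{Mat}.
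\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:periods}]
One direction is Proposition~\ref{p:upper}. For the other, let all reference bodies equal the unit ball of a hyperplane $E\subset\rr^n$. This tuple has one critical measure, the Lebesgue measure on $\Sph(E)$. Apply Lemma~\ref{l:smooth} with $m=n-1$, and then Lemma~\ref{l:test} with no parameters.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{c:periods} and~\ref{c:stab}]
A cylindrical decomposition writes the area of a bounded plane set over $\Alg$ as a sum of integrals $\pm\int y\,dx$ along bounded algebraic arcs. So $\EVol_2$ is decidable by Theorem~\ref{t:SOW}. Volumes are periods, so by Theorem~\ref{t:Viu} the problem $\EVol$ in unbounded dimension is equivalent to equality of periods. Corollary~\ref{c:periods} now follows from Theorem~\ref{t:periods}.

The zero set of an elementary function on a pair of families is semialgebraic. So Corollary~\ref{c:stab} follows from Theorem~\ref{t:dich}(ii).
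\end{proof}

\section{Equality cases from arctangents}\label{s:test}

\subsection{Proof of Lemma~\ref{l:test}}
Let $\lambda(t)$ be the maximum over $\Sph(E)$ of the operator norm of the Hessian of $\vp_t$, extended homogeneously. This is a semialgebraic function of~$t$. At a unit vector $u$, the Hessian of $\vp_t$ annihilates $u$, and the Hessian of $|u|$ is the identity on $u^\perp$. Since $\dim E\ge2$, it follows that $\vp_t(u)+\lambda(t)|u|$ is the support function of a convex body $X_t\subset E$. Put
\[
Y_t:=\lambda(t)(B\cap E),\qquad K_t:=B+X_t,\qquad L_t:=B+Y_t .
\]
The reduction in \S\ref{ss:crit} fixes $X_t,Y_t$ and sends $B$ to a unit ball. So we may assume that $\cC$ is reduced and that $\mu=\mu_i$.

By \eqref{e:proj}, we have $\V(N,N',\cC)=0$ for all $N,N'\subset E$. Write $b:=\V(B,B,\cC)$, $x:=\V(B,X_t,\cC)$ and $y:=\V(B,Y_t,\cC)$. Then
\begin{equation}\label{e:square}
\delta(K_t,L_t,\cC)=(b+x+y)^2-(b+2x)(b+2y)=(x-y)^2 .
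\end{equation}
By \eqref{e:proj} again, $x-y=\frac1n\,p_i(B)\int\vp_t\,d\mu$, and $p_i(B)>0$. \qed

\subsection{Proof of Lemma~\ref{l:arctan}}
Choose rational $p$ and $q>0$ such that $[p-q,p+q]$ lies in the given interval. Let $k$ be a $C^2$ function which vanishes outside $[-1,1]$. Then $k\bigl(\frac{x-p}q\bigr)/(q\rho(x))$, extended by zero, is a $C^2$ function whose $\nu$-integral is $\int k(\xi)\,d\xi$. So it suffices to find semialgebraic functions $k$ with integrals $1$ and $\arctan s$. Put
\[
k_s(\xi):=\frac{\max(1-\xi^2,0)^3}{1+s^2\xi^2}\,.
\]
The function $\frac{35}{32}k_0$ has integral~$1$. For $s\ne0$, the remainder of $(1-\xi^2)^3$ upon division by $1+s^2\xi^2$ is $(1+s^{-2})^3$. Hence
\[
\int k_s(\xi)\,d\xi\ =\ R(s)+\frac{2\,(1+s^{-2})^3}{s}\,\arctan s,\qquad\text{where } R\in\qq[s^{-2}].
\]
So $\arctan s$ is the integral of a combination of $k_s$ and $k_0$, with coefficients which are rational functions of~$s$. For $s=0$, take the zero function. \qed

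\begin{rem}\label{r:disc}
For the unit disc $D\subset\rr^3$ and a body $X$ in its plane, (V2) shows that $\V(B,X,D)$ is one third of the perimeter of~$X$. The two plane bodies added to $B$ in \eqref{e:example} have perimeters $2\pi+2s-2\arctan s$ and $2\pi+2w$. So \eqref{e:square} gives the formula stated there. Perimeter is additive under Minkowski sums. Therefore, for $M=D$, the bodies in Theorem~\ref{t:main}(i) can be taken to be sums of a ball, segments, discs, and convex hulls of a disc and a point.
\end{rem}

\section{Integers from arctangents}\label{s:int}

\subsection{The equation}
Choose $2m+2$ distinct primes congruent to $1$ modulo $4$, and write them as $\varpi_j\overline{\varpi}_j$, where the Gaussian integer $\varpi_j$ has positive real and imaginary parts. Let $\theta_j:=\arg\varpi_j$. This is the arctangent of a rational number, and
\[
\gamma_j:=e^{2i\theta_j}=\varpi_j/\overline{\varpi}_j .
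\]
The $\varpi_j$-adic valuation of $\gamma_k$ is $1$ if $j=k$, and $0$ otherwise. Hence $\pi,\theta_1,\dots,\theta_{2m+2}$ are linearly independent over~$\qq$.

Let $\beta:=\sqrt[3]2$. For $t=(y_1,\dots,y_m,s,s',w)$, define
\[
\alpha:=\sum_{j=1}^m\bigl(y_j\theta_j+y_j^2\,\theta_{m+j}\bigr),\qquad
\alpha':=s\,\theta_{2m+1}+s^2\,\theta_{2m+2},
\]
\begin{equation}\label{e:Lambda}
\Lambda(t):=F(y)^2+(\arctan s-\alpha)+\beta\,(\arctan s'-\alpha')-w\pi .
\end{equation}
This function has the form \eqref{e:form}.

\subsection{Proof of Lemma~\ref{l:int}}
Suppose first that $y\in\zz^m$ and $F(y)=0$. By linear independence, $\alpha$ is not an odd multiple of $\pi/2$. Since $e^{2i\alpha}\in\qq(i)$, the number $s:=\tan\alpha$ is rational. For the same reason $\alpha'$ is not an odd multiple of $\pi/2$, and $s':=\tan\alpha'$ is algebraic since $e^{2i\alpha'}$ is. The two brackets in \eqref{e:Lambda} lie in $\pi\zz$. So $\Lambda(t)=0$ for some $w\in\zz+\beta\zz$.

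Conversely, let $t\in\Alg^{m+3}$ and $\Lambda(t)=0$. Extend $\pi,\theta_1,\dots,\theta_{2m+2}$ to a basis $\mathcal B$ of the $\qq$-span of these numbers, $\arctan s$ and $\arctan s'$. For each $\theta\in\mathcal B$ the number $e^{2i\theta}$ is algebraic. By Theorem~\ref{t:Baker}, the set $\mathcal B\cup\{1\}$ is linearly independent over~$\Alg$. Write
\[
\arctan s=\sum_{\theta\in\mathcal B}a_\theta\,\theta,\qquad
\arctan s'=\sum_{\theta\in\mathcal B}b_\theta\,\theta,\qquad a_\theta,b_\theta\in\qq,
\]
and compare coefficients in \eqref{e:Lambda}. The coefficient of $1$ gives $F(y)=0$. The coefficients of the $\theta_j$ give
\[
y_j,\ y_j^2\in\qq+\beta\,\qq\qquad\text{and}\qquad s,\ s^2\in\qq+\beta^{-1}\qq .
\]
Both $\beta$ and $\beta^{-1}$ have degree three. So in each of these two spaces, a number whose square lies in the same space is rational. Thus $y_1,\dots,y_m$ and $s$ are rational.

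For $\theta\in\mathcal B\setminus\{\pi\}$, the number $a_\theta+\beta b_\theta$ is the coefficient of $\theta$ in $\alpha+\beta\alpha'$. As $\alpha$ and $\alpha'$ have rational coefficients, $a_\theta$ is the coefficient of $\theta$ in~$\alpha$. Therefore $\arctan s=\alpha+a_\pi\pi$. Let $N$ be a common denominator of $a_\pi$ and all $y_j,y_j^2$. Multiplying by $2iN$ and exponentiating, we get
\[
\Bigl(\frac{1+is}{1-is}\Bigr)^{N}=\ \prod_{j=1}^m\gamma_j^{\,Ny_j}\,\gamma_{m+j}^{\,Ny_j^2}.
\]
Since $s$ is rational, the left side is an $N$-th power in $\qq(i)$. Taking the $\varpi_j$-adic valuation, we find that $N$ divides $Ny_j$. So $y_j\in\zz$. \qed

\section{Support lemma}\label{s:supp}

\subsection{Integrals which tend to zero}
The following lemma is close to the results of Comte, Lion and Rolin \cite{CLR} on volumes in families. We need an effective version, so we include a proof.

\begin{lemma}\label{l:limit}
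Let $g(p,\eps,x)\ge0$ be a semialgebraic function of a parameter $p$, of $\eps\in(0,\frac12)$, and of $x\in[0,1]^m$. Suppose that $g\le\eps^{-N}$ for some $N\ge0$. Then the set of $p$ with
\[
\lim_{\eps\to0}\ \int_{[0,1]^m}g(p,\eps,x)\,dx\ =\ 0
\]
is semialgebraic. If $g$ is defined over $\Alg$, then so is this set, and it can be computed.
\end{lemma}

\begin{proof}
For a function $f:[0,1]\to[0,\eps^{-N}]$, let
\[
f^\sharp:=\sup_{0\le a<b\le1}\ (b-a)\inf_{(a,b)}f
\]
be the supremum of the areas of rectangles under its graph. Suppose that each set $\{f>\lambda\}$ has at most $c$ components. Then its length is at most $\min(1,cf^\sharp/\lambda)$. Integrating over $\lambda\in[0,\eps^{-N}]$, we get
\begin{equation}\label{e:sharp}
f^\sharp\ \le\ \int_0^1f\ \le\ \eps+\ell f^\sharp,\qquad\text{where }\ \ell:=1+c\,(N+1)\log\tfrac1\eps .
\end{equation}
Apply the operation $\sharp$ to $g$ in the variables $x_m,\dots,x_1$, in turn. Each step produces a semialgebraic function bounded by $\eps^{-N}$, and one constant $c$ serves for all steps and all parameters. Call the result $g^*(p,\eps)$. By \eqref{e:sharp},
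\[
g^*\ \le\ \int g\,dx\ \le\ \ell^m\,(m\eps+g^*).
\]
If the integral tends to zero, then so does $g^*$. If $g^*$ tends to zero, then it is bounded by a positive power of $\eps$ for small $\eps$, and so the integral tends to zero. Finally, the condition $g^*(p,\eps)\to0$ is first order in~$p$.
\end{proof}

\subsection{Proof of Lemma~\ref{l:supp}}
Let $S$ be the mixed area measure of $m-1$ bodies in $\rr^m$, translated so that they contain the origin. For the support function $h\ge0$ of one of them, define $h_\eps\ge0$ by
\[
h_\eps(u)^2:=\eps^2|u|^2+\min_{v\in\rr^m}\bigl(h(v)^2+\eps^{-1}|u-v|^2\bigr).
\]
The minimum is a Moreau envelope of the convex function $h^2$. So $\frac12h_\eps^2$ is convex, homogeneous of degree two, and its gradient is Lipschitz with constant $\eps^2+\eps^{-1}$. Thus $h_\eps$ is a support function. It is semialgebraic in $(\eps,u)$, and it converges to $h$ uniformly on the sphere. Since $h_\eps(u)\ge\eps|u|$, the function $h_\eps$ is $C^{1,1}$ near the sphere, and $0\le\nabla^2h_\eps\le2\eps^{-2}I$ at almost every unit vector.

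The mixed area measure of these approximating bodies has density $D_\eps(u)$, the mixed discriminant of their Hessians restricted to $u^\perp$. For smooth support functions this is the classical formula. The $C^{1,1}$ case follows by mollification, dominated convergence and weak continuity. Put $D_\eps(u):=0$ where some Hessian does not exist. Then $D_\eps(u)$ is semialgebraic, nonnegative, and bounded by a power of~$1/\eps$.

For $v\in\Sph^{m-1}$ and $0<\eta<1$, let $\chi_{v,\eta}(u):=\max(\eta-|u-v|,0)$. By weak continuity,
\[
\int\chi_{v,\eta}\,dS\ =\ \lim_{\eps\to0}\int_{\Sph^{m-1}}\chi_{v,\eta}(u)\,D_\eps(u)\,du .
\]
Project the sphere radially onto the facets of a cube. The Jacobians are bounded and semialgebraic, so Lemma~\ref{l:limit} applies to the right side. Hence the set of pairs $(v,\eta)$ with $\int\chi_{v,\eta}\,dS=0$ is semialgebraic. Its projection to the first coordinate is the complement of $\supp S$. Every step is effective over~$\Alg$. \qed

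\section{Equality cases from volumes, and back}\label{s:vol}

\subsection{Separating the critical measures}
Let $\cC$ be reduced, and write $\Gamma=\Gamma(\cC)$. The unknowns $\vp_i$ in \eqref{e:XZ1} are functions, and it is not clear in advance that they are semialgebraic. We show that they are determined by finitely many numbers. The idea of replacing a critical measure by one with finite support is taken from \cite[\S3.1]{XZ}.

For each $j$, fix a finite set $Z_j\subseteq\Sigma_j$ which positively spans $E_j$, and put
\[
\Gamma_i:=\{u\in\Gamma:\ P_ju\in\rr_+Z_j\ \text{ for all }j\ne i\}.
\]

\begin{lemma}\label{l:cross}
The set $\rr_+P_i\,\Gamma_i$ is dense in $\rr_+\Sigma_i$.
\end{lemma}

\begin{proof}
Fix $j$, and write $E=E_j$, $J=J_j$ and $m=\dim E$. Let
\[
\Pi:=\{x\in E:\ \langle x,z\rangle\le1\ \text{ for all }z\in Z_j\}.
\]
This is a polytope whose set of facet normals is $Z_j$. Let $\cC^*$ be obtained from $\cC$ by replacing every body indexed by $J$ with~$\Pi$. We claim that
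\begin{equation}\label{e:replace}
\Gamma(\cC^*)\subseteq\Gamma(\cC).
\end{equation}

Let $\cD=(D_1,\dots,D_{m-1})$ be convex bodies in $E$, and let $S_\cD$ be their mixed area measure in~$E$. For a convex body $N\subset\rr^n$, let $N_y:=\{x\in E:x+y\in N\}$, where $y$ ranges over the projection of $N$ onto $E^\perp$. By Fubini's theorem,
\[
\Vol\Bigl(N+\sum_k\lambda_kD_k\Bigr)=\int\Vol_E\Bigl(N_y+\sum_k\lambda_kD_k\Bigr)\,dy .
\]
Comparing the coefficients of $\lambda_1\cdots\lambda_{m-1}$, we get
\[
\V(N,\dots,N,\cD)\ =\ c\int_{\Sph(E)}\Bigl(\int h_{N_y}(z)\,dy\Bigr)\,dS_\cD(z),
\]
where $c$ depends only on $n$ and $m$, as in \cite[Lemma~3.2]{XZ}. The inner integral is sublinear in $z$, hence continuous.

Let $g\ge0$ be a smooth function on $\Sph^{n-1}$ whose zero set is exactly $\Gamma(\cC)$. It is a difference of support functions. By polarization in $N$, there is a continuous function $H$ on $\Sph(E)$ such that
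\begin{equation}\label{e:H}
\int g\ dS_{B,\,(C_k)_{k\notin J},\,\cD}\ =\ \int H\,dS_\cD\qquad\text{for all }\cD .
\end{equation}
The left side is nonnegative. By (V4) and a limit, $\int H\,d\lambda\ge0$ for every centered nonnegative measure $\lambda$ on $\Sph(E)$. So the lower convex envelope of $H$, a function on the unit ball of $E$, is nonnegative at the origin. A subgradient $x$ at the origin satisfies $H\ge\langle x,\cdot\rangle$ on $\Sph(E)$.

Taking $\cD=(C_k)_{k\in J}$ in \eqref{e:H} gives $\int H\,d\mu_j=0$. As $\mu_j$ is centered, we get $H=\langle x,\cdot\rangle$ on $\Sigma_j$, and in particular on $Z_j$. Hence the right side of \eqref{e:H} vanishes for $\cD=(\Pi,\dots,\Pi)$. So $g$ vanishes on $\Gamma(\cC^*)$, which proves \eqref{e:replace}.

The replacement does not decrease any $d(I)$. So the tuple stays reduced, the sets $J_1,\dots,J_r$ stay critical, and the measures $\mu_k$ with $k\ne j$ do not change. We can therefore perform it for all $j\ne i$ in turn. Let $\Gamma'\subseteq\Gamma$ be the support associated with the final tuple. By \eqref{e:dense} for $j\ne i$, we have $\Gamma'\subseteq\Gamma_i$. By \eqref{e:dense} for $i$, the set $\rr_+P_i\,\Gamma'$ is dense in $\rr_+\Sigma_i$.
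\end{proof}

\subsection{Proof of Proposition~\ref{p:upper}}
If $\V(K,L,\cC)=0$, then equality holds, and this case is recognized by (V1). Otherwise pass to the reduced tuple, which does not increase~$n$. By Lemma~\ref{l:supp}, we can compute $\Gamma$ and all $\Sigma_j$. Choose the sets $Z_j$ to consist of algebraic points.

\smallskip
\emph{Step 1: solving \eqref{e:XZ1}.} Call $(a,b,x,\vp_1,\dots,\vp_r)$ a \emph{solution} if $a,b\in\rr$, $x\in\rr^n$, each $\vp_i$ is a continuous positively homogeneous function on $\rr_+\Sigma_i$, and
\begin{equation}\label{e:sol}
a\,h_K+b\,h_L=\langle x,\cdot\rangle+\sum_{i=1}^r\vp_i\circ P_i\qquad\text{on }\Gamma .
\end{equation}
Solutions form a real vector space. Send a solution to the finite vector
\[
v=\bigl(a,\,b,\,x,\,(\vp_j(z))_{1\le j\le r,\ z\in Z_j}\bigr),
\]
and let $W$ be the image of this linear map.

For $u\in\Gamma_i$ and $j\ne i$, the value $\vp_j(P_ju)$ can be read off from~$v$. So \eqref{e:sol} gives $\vp_i(P_iu)=R_i(v,u)$ on $\Gamma_i$, where $R_i$ is an explicit function which is semialgebraic over~$\Alg$. By Lemma~\ref{l:cross}, the graph of $\vp_i$ is
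\[
G_i(v):=\text{the closure of }\ \bigl\{(\lambda P_iu,\ \lambda R_i(v,u)):\ u\in\Gamma_i,\ \lambda\ge0\bigr\}.
\]
Thus $v$ determines the solution. Moreover, a vector $v$ lies in $W$ if and only if the sets $G_i(v)$ are graphs of continuous functions on $\rr_+\Sigma_i$ which take the prescribed values on $Z_i$ and satisfy \eqref{e:sol}. This is a first order condition over~$\Alg$. So we can compute a basis $v_1,\dots,v_q$ of $W$ with algebraic entries. Let $a_k$ be the first entry of $v_k$, and let $\vp_{1k},\dots,\vp_{rk}$ be the corresponding functions. They are semialgebraic over~$\Alg$.

\smallskip
\emph{Step 2: imposing \eqref{e:XZ2}.} Let $A$ be the $r\times q$ matrix with entries $A_{ik}:=\int\vp_{ik}\,d\mu_i$. By Theorem~\ref{t:XZ} and its converse, $\delta=0$ if and only if there is $c\in\rr^q$ with $Ac=0$ and $\sum_k a_kc_k=1$. This says that appending the row $(a_1,\dots,a_q)$ increases the rank of~$A$. So it suffices to decide which minors of the enlarged matrix vanish.

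\smallskip
\emph{Step 3: the minors.} Extend $\vp_{ik}$ by zero to $\Sph(E_i)$. By polarization, $\mu_i$ is a rational linear combination of the surface area measures, in $E_i$, of the bodies
\[
X=(B\cap E_i)+\sum_{j\in I}C_j,\qquad I\subseteq J_i .
\]
The integral of $\vp_{ik}$ against such a measure is the integral over $\partial X$ of $\vp_{ik}$ evaluated at the outer normal. Split $\partial X$ according to the coordinate of the normal which is largest in absolute value, and its sign. Project each piece onto the corresponding coordinate hyperplane of~$E_i$. The Jacobians are bounded. This writes $A_{ik}$ as the integral over $\rr^{|J_i|}$ of a bounded function with bounded support, which is semialgebraic over~$\Alg$.

Each term of a minor contains at most one entry from each row. Since the sets $J_i$ are disjoint, we have $\sum_i|J_i|\le n-2$. By Fubini's theorem, after padding with unit intervals, each minor equals $\int_{\rr^{n-2}}g$ for a function $g$ of the same kind. This integral vanishes if and only if the sets
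\[
\{(y,\tau):0<\tau<g(y)\}\qquad\text{and}\qquad\{(y,\tau):g(y)<\tau<0\}
\]
in $\rr^{n-1}$ have equal volumes. This is an instance of $\EVol_{n-1}$. \qed

\subsection{Proof of Lemma~\ref{l:smooth}}
By linearity it suffices to treat one set~$A$. We may assume that it is closed, since this does not change its volume. Apply Theorem~\ref{t:Paw} with $R=\Alg$ and $p=3$. For a given candidate $(\mathcal T,h)$, the required properties are first order. So they can be tested, and they remain true over~$\rr$. We find $(\mathcal T,h)$ by enumerating all candidates.

On each open $m$-simplex $\Delta$, the Jacobian of $h$ has a constant sign $\eps_\Delta$, which we can compute. By Stokes' theorem,
\[
\Vol A=\sum_\Delta\eps_\Delta\int_\Delta\det Dh=\sum_\Delta\eps_\Delta\int_{\partial\Delta}h_1\,dh_2\wedge\dots\wedge dh_m .
\]
Parametrize each facet of each $\Delta$ by a polynomial map from $[0,1]^{m-1}$, and add up the integrands. We obtain $\Vol A=\int_{[0,1]^{m-1}}g$, where $g$ is semialgebraic over $\Alg$ and of class $C^2$ near the cube.

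Let $\omega:\rr\to[0,1]$ be the $C^3$ function with $\omega(0)=0$ and $\omega'(\tau)=140\max(\tau(1-\tau),0)^3$, so that $\omega(1)=1$. Then
\[
G(y):=g\bigl(\omega(y_1),\dots,\omega(y_{m-1})\bigr)\,\omega'(y_1)\cdots\omega'(y_{m-1})
\]
is a semialgebraic $C^2$ function on $\rr^{m-1}$ with compact support and with integral $\Vol A$. Under the map $y\mapsto u=(y,1)/\sqrt{1+|y|^2}$, the spherical measure becomes $(1+|y|^2)^{-m/2}dy$. Put $\vp(u):=(1+|y|^2)^{m/2}G(y)$ on the open upper hemisphere, and $\vp:=0$ elsewhere. \qed

\section{Final remarks}\label{s:fin}

\subsection{What the proofs rely on}
The negative results are Theorem~\ref{t:main}(i), Theorem~\ref{t:dich}(ii), Theorem~\ref{t:pattern}, Corollary~\ref{c:stab}, and the reduction from $\EVol_{n-1}$ to $\EAF_n$. They use no characterization of the equality cases. The positive results use Theorem~\ref{t:XZ}. For $n\ge4$ this theorem is taken from a recent preprint, while for $n=3$ it is published in \cite{SvH22}. Corollary~\ref{c:periods} also uses \cite{SOW,Viu}.

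\subsection{Families and single instances}
Theorem~\ref{t:main} and Corollary~\ref{c:periods} are consistent. In $\rr^3$, any one algebraic candidate can be tested, but the search for an equality case in a family cannot be completed. So the search problem in Theorem~\ref{t:main}(i) is recursively enumerable, and it has the same Turing degree as the halting problem.

We do not claim that the existence of a \emph{real} point in an equality locus is undecidable. The locus of \eqref{e:Lambda} is a nonempty analytic hypersurface. Nor do we settle whether $\EAF_4$ is decidable. By Theorem~\ref{t:periods}, this is the same as asking for an algorithm to decide equality of volumes of semialgebraic solids in~$\rr^3$.

\subsection{Polytopes}
Our results neither imply the theorem of \cite{CP} nor follow from it. For fixed polytopal reference bodies, all equality loci are semialgebraic by Theorem~\ref{t:dich}(i), and the hardness found in \cite{CP} appears only as the dimension grows. A single disc in $\rr^3$ already gives undecidability. Both phenomena come from the normalization \eqref{e:XZ2}, and our results show that no other description of the equality cases can avoid it.

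\subsection{An open problem}
Does the conclusion of Theorem~\ref{t:main}(i) hold for \emph{every} tuple over $\Alg$ which has a critical measure with infinite support? We proved this for $n=3$, and for some tuple in each arrangement of subspaces that has a critical measure. In general, the density of a critical measure is itself a period depending on parameters, and Baker's theorem no longer applies.

\end{document}
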